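\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{trace}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cor}[1]{\langle\sigma_A\rangle_{#1}}

\begin{document}

\title{Spin correlations of the critical Ising model with a boundary magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the scaling limit of all spin correlations of the critical square lattice Ising model on a half-plane with a magnetic field on the boundary row. The field is of the order of the square root of the mesh, so that the limit is not conformally covariant. We show that the square of the $n$-point function is an elementary factor times a $2n\times 2n$ determinant of Laplace integrals of algebraic functions. For $n=1$ this proves the formula which Chatterjee and Zamolodchikov derived in field theory, and for $n\ge2$ it gives the correlations which they left undetermined. The proof rests on an exact lattice identity that also holds away from the critical temperature. We obtain a corresponding result for the half-cylinder.
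\end{abstract}

\section{Introduction}

The spin correlations of the planar Ising model can be written as determinants, and the behavior of the model at large distances is a question about their asymptotics. Consider, for example, spins $\sigma_{x,m}=\pm1$ on the half-plane $x\in\Z$, $m\ge1$, with the weight
\[
\exp\Big(K\sum_{u\sim u'}\sigma_u\sigma_{u'}+h\sum_x\sigma_{x,1}\Big),\qquad K,h>0,
\]
where the first sum runs over nearest neighbor pairs. The expectation $\langle\cdot\rangle_h$ is the limit over increasing rectangles with plus spins along the other three sides. It exists by the Griffiths inequalities. For $n$ sites $(x_j,m_j)$ we put $\sigma_A=\prod_j\sigma_{x_j,m_j}$. The case $h=K$ amounts to a frozen row of plus spins at $m=0$.

Let $K$ be critical, that is, $\sinh 2K=1$, and let the sites depend on a mesh $\delta\to0$ in such a way that
\begin{equation}\label{sites}
\delta(x_j+im_j)\to z_j,\qquad y_j:=\Im z_j>0,\qquad z_1,\dots,z_n\mbox{ distinct}.
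\end{equation}
For the plus boundary condition the theorem of Chelkak, Hongler and Izyurov \cite{CHI1} gives
\begin{equation}\label{plus}
\delta^{-n/4}\cor{K}^2\to\Big(\frac{C^2}{\sqrt2}\Big)^{n}\,\Sigma\,\prod_j(2y_j)^{-1/4},\qquad
\Sigma=\sum_{\mu\in\{\pm1\}^n}\prod_{j<k}\Big|\frac{z_j-z_k}{z_j-\bar z_k}\Big|^{\mu_j\mu_k/2}.
\end{equation}
Here $C^2=2^{5/24}e^{3\zeta'(-1)}$ is the constant in Wu's asymptotics $C^2d^{-1/4}$ for two spins at distance $d$ on a diagonal of the whole lattice (see \cite{MW}). We refer to \cite{CHI2} for the other conformally invariant boundary conditions.

A weak boundary field leads to different limits. The passage from the free to the plus boundary condition takes place in the range
\begin{equation}\label{field}
2(1+\sqrt2)\,h^2/\delta\to\lambda\in(0,\infty),
\end{equation}
and it is the basic example of a boundary renormalization group flow \cite{AL,GZ}. Working in the continuum field theory, Chatterjee and Zamolodchikov \cite{CZ} found that the magnetization at height $y$ should be
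\begin{equation}\label{CZ}
2^{1/4}(2y)^{3/8}\sqrt{\lambda/\pi}\;e^{\lambda y}K_0(\lambda y),
\end{equation}
where $K_0$ is the modified Bessel function. They remarked that the multipoint functions satisfy more complicated differential equations, but did not determine them.

Most other work on this model also concerns one spin, the boundary row, or the energy density. The boundary row is treated in \cite{MW} and the energy density in \cite{AM,KLM}. Near the critical temperature the magnetization was obtained from the lattice by Bariev \cite{Ba} as a series of multiple integrals, and it was studied by field theory in \cite{KLM,Mi}. For a zig-zag boundary below the critical temperature it is a Toeplitz plus Hankel determinant \cite{CHM}. For two spins in the massive theory there are form factor expansions \cite{SE}. As far as we know, neither the existence of the limit in the range (\ref{field}) nor a closed formula for it has been obtained for any $n\ge2$.

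Our aim is to prove the analogue of (\ref{plus}) in this range for every $n$. To describe it, put $W(z)=\prod_j(z-z_j)(z-\bar z_j)$, choose $\rho_k$ with $\rho_k^2=iW'(z_k)$, and let
\begin{equation}\label{basis}
f_k=\frac{z^{k-1}}{\sqrt W},\qquad
f_{n+k}=\frac1{\sqrt W}\Big(\frac{i\rho_k}{z-z_k}-\frac{i\bar\rho_k}{z-\bar z_k}\Big),\qquad 1\le k\le n.
\end{equation}
Let $d_j$ be the distance from $z_j$ to the next of the points lying vertically above it, with $d_j=\infty$ if there is none, and define
\begin{equation}\label{Ij}
I_j(f)=\mathrm{f.p.}\int_0^{d_j}e^{-\lambda t}f(z_j+it)\,dt .
\end{equation}
This is Hadamard's finite part: we stop at distance $\varepsilon$ from a singular endpoint and discard the term of order $\varepsilon^{-1/2}$. Let $\cL(\lambda)$ be the real $2n\times2n$ matrix whose $k$th column consists of the numbers $\Re I_j(f_k)$ and $\Im I_j(f_k)$, $1\le j\le n$. The choices of $\rho_k$, and of a branch of $\sqrt W$ on each path, affect only the sign of its determinant. We will show that
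\begin{equation}\label{main}
\delta^{-n/4}\cor{h}^2\to\Big(\frac{C^2}{\pi\sqrt2}\Big)^{n}\,|\det\cL(\lambda)|\,\prod_j(2y_j)^{1/4}
\prod_{j<k}|(z_j-z_k)(z_j-\bar z_k)|^{1/2}.
\end{equation}

The paper is organized in the following way. In the next section we write $\cor{h}^2$ as a determinant of finite sections of functions of one band operator. We then remove the field by a triangular similarity. This gives an exact identity in which all dependence on $h$ is carried by a determinant of size $2n$. Its entries come from a difference equation, whose singular solutions we compute in Section \ref{s4}. These allow us to prove (\ref{main}) in Section \ref{s5}. The last section treats the half-cylinder.

\section{Determinant representation of the correlations}\label{s2}

In this section and the next, $K>0$ is arbitrary. We number the sites so that $x_1\le\dots\le x_n$.

Throughout, $\ell^2$ is the real Hilbert space of sequences $\psi=(\psi_m)_{m\ge1}$ with $\psi_m=(p_m,q_m)\in\R^2$. We call $\psi_m$ the $m$th row. Let $P_m$ be the projection onto the first $m$ rows, let $Q_m=I-P_m$, and let $J$ change the sign of every $q_m$. Put
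\[
R(t)=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix},\qquad \tanh K^*=e^{-2K}.
\]
The operator $A_h$ acts by $R(-h)$ on the first row and by $R(-K)$ on every other row. The operator $B$ fixes $p_1$ and acts by $R(2K^*)$ on every pair $(q_m,p_{m+1})$. We define
\[
T_h=A_hBA_h,\qquad T=T_K .
\]
These operators are bounded, positive and invertible, and $JT_hJ=T_h^{-1}$. Let $T_{h,L}$ be the matrix defined in the same way on the first $L$ rows, with $B$ fixing $q_L$ as well. Finally, with $\sgn0=0$, put
\begin{equation}\label{G}
g(\tau)=\sgn(1-\tau),\qquad G_{jk}(\tau)=\tau^{x_j-x_k}\big(g(\tau)+\sgn(j-k)\big).
\end{equation}
Since $g$ has a jump, we need a preliminary fact.

\begin{proposition}\label{p2.1}
The number $1$ is not an eigenvalue of $T_{h,L}$. For each $l\in\Z$ the entries of $T_{h,L}^l\,g(T_{h,L})$ converge to those of $T_h^l\,g(T_h)$ as $L\to\infty$.
\end{proposition}
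\begin{proof}
In both the finite and the infinite case the solution space of $BA_h\psi=A_h^{-1}\psi$ is invariant under $J$. It is therefore spanned by solutions with $p=0$ and solutions with $q=0$. If $p=0$, the first coordinate of the equation gives $q_1=0$, and the coordinate $q_m$ shows that $q_m=0$ implies $q_{m+1}=0$. Hence $J$ is the identity on $\ker(T_h-I)$. In the finite case the same argument, started from the last coordinate, also excludes solutions with $q=0$.

Extend $T_{h,L}$ by the identity. Then $T_{h,L}\to T_h$ strongly, with spectra in a fixed compact subset of $(0,\infty)$, so continuous functions of these operators converge strongly. Let $Y$ be a weak limit point of $g(T_{h,L})-g(T_h)$. Since $(\tau-1)g(\tau)$ is continuous, $Y(T_h-I)=0$. As $Y$ is selfadjoint, it vanishes on the orthogonal complement of $\ker(T_h-I)$ and maps into this kernel. Thus $JYJ=Y$. But $g(1/\tau)=-g(\tau)$ gives $JYJ=-Y$, whence $Y=0$. The case of general $l$ follows because $(\tau^l-1)g(\tau)$ is continuous.
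\end{proof}

The next proposition is an application of the free fermion method of \cite{SML}.

\begin{proposition}\label{p2.2}
Let $\cA_h=\big(P_{m_j}G_{jk}(T_h)P_{m_k}\big)_{j,k=1}^n$, acting on the direct sum of the ranges of the $P_{m_j}$. Then $\cor{h}^2=|\det\cA_h|$.
\end{proposition}
\begin{proof}
Take $L>\max m_j$, put plus spins in row $0$, and require row $L$ to be constant. We describe a column by the $L$ products $\sigma_{m-1}\sigma_m$, and let $X_m,Z_m$ be the Pauli matrices acting on the $m$th of them. Up to a scalar, the transfer matrix between columns is $V=V_1^{1/2}V_2V_1^{1/2}$, where
\[
V_1=\exp\Big(hZ_1+K\sum_{m=2}^LZ_m\Big),\qquad V_2=\exp\Big(K^*\sum_{m=1}^{L-1}X_mX_{m+1}\Big).
\]
The spin in row $m$ is $Z_1\cdots Z_m$. Put $\gamma_{2m-1}=Z_1\cdots Z_{m-1}X_m$ and $\gamma_{2m}=\gamma_{2m-1}Z_m$. Then $Z_m=\gamma_{2m-1}\gamma_{2m}$ and $X_mX_{m+1}=\gamma_{2m}\gamma_{2m+1}$. With $\gamma(\psi)=\sum(p_m\gamma_{2m-1}+q_m\gamma_{2m})$ we have
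\[
\gamma(u)\gamma(v)+\gamma(v)\gamma(u)=2\langle u,Jv\rangle,\qquad V\gamma(v)V^{-1}=\gamma(T_{h,L}v).
\]

Make the lattice periodic in $x$ with period $N>x_n-x_1$, and write $\mathbf E\,Y=\tr(V^NY)/\tr V^N$. The last two relations and the cyclicity of the trace give
\begin{equation}\label{gN}
\mathbf E\,\gamma(u)\gamma(v)=\big\langle u,J(I+g_N(T_{h,L}))v\big\rangle,\qquad g_N(\tau)=\frac{1-\tau^N}{1+\tau^N}.
\end{equation}
The expectation of $\sigma_A$ is obtained by applying $\mathbf E$ to the product of the operators $V^{-x_j}\gamma_1\cdots\gamma_{2m_j}V^{x_j}$, with $j$ decreasing from left to right. By Wick's theorem \cite{Ga} it is the Pfaffian of the antisymmetric matrix of pair expectations. For $j>k$ the $(j,k)$ block of this matrix is $JP_{m_j}G_{jk}(T_{h,L})P_{m_k}$, with $g_N$ in place of $g$. The same expression gives the blocks with $j\le k$, because $J$ is diagonal, $JT_{h,L}J=T_{h,L}^{-1}$, and $g_N(1/\tau)=-g_N(\tau)$. Squaring the Pfaffian proves the formula for finite $N$ and $L$.

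Now let $N\to\infty$, so that $g_N\to g$. If $\tau_l^{\pm1}$ are the eigenvalues of $T_{h,L}$, then those of $V$ are proportional to $\prod_l\tau_l^{\pm1/2}$. The largest is simple by Proposition \ref{p2.1}. Since $\mathbf E\,Z_1\cdots Z_L\ge0$ by the Griffiths inequality, its eigenvector has plus spins in row $L$. We thus obtain the correlation in the strip with plus spins on top. It remains to let $L\to\infty$ and to use Proposition \ref{p2.1} again.
\end{proof}

\section{An exact identity for the boundary field}\label{s3}

The size of $\cA_h$ grows like $1/\delta$, and all of its blocks depend on $h$. We now show that this dependence can be confined to a determinant of fixed size. Put
\begin{equation}\label{w}
w=e^{2K}\,\frac{\cosh2K-\cosh2h}{\sinh2K}.
\end{equation}
This is the parameter which appears in Abraham's solution of the wetting problem \cite{Ab}. Let $(U\psi)_m=\psi_{m+1}$. Let $D$ act on the first row by $\mathrm{diag}(\sinh h/\sinh K,\ \cosh h/\cosh K)$ and as the identity on the other rows. The operator $\Phi$ below is a lattice counterpart of the operator $\partial_z+i\lambda$ which is applied to the fermion field in \cite{CZ}.

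\begin{proposition}\label{p3.1}
The operator $\Phi=D-wU$ satisfies $\Phi T_h=T\Phi$.
\end{proposition}
\begin{proof}
With $\Phi_\pm=A_K^{\pm1}\Phi A_h^{\mp1}$ the assertion reads $\Phi_-B=B\Phi_+$. Since $UA_h=A_KU$, we have $\Phi_\pm=D_\pm-wU$, where $D_\pm$ differs from the identity only in the first row. Multiplying three $2\times2$ matrices shows that it acts there by
\[
\begin{pmatrix}\alpha&\mp\kappa\\0&1\end{pmatrix},\qquad \alpha=\frac{\sinh2h}{\sinh2K},\qquad \kappa=w\tanh K^* .
\]
Both $\Phi_+$ and $\Phi_-$ replace $(q_m,p_{m+1})$ by $(q_m,p_{m+1})-w(q_{m+1},p_{m+2})$, and this operation commutes with the action of $B$ on the pairs. Only the first coordinate remains. With $c=\cosh2K^*$ and $s=\sinh2K^*$ we need
\[
\alpha p_1+\kappa(cq_1+sp_2)-w(sq_1+cp_2)=\alpha p_1-\kappa q_1-wp_2 .
\]
This holds because $\tanh K^*=s/(c+1)=(c-1)/s$.
\end{proof}

The Griffiths inequalities give $\cor{K}>0$, so $\cA_K$ is invertible. For a vector $\xi\in\R^2$ let $e_m\xi$ be the sequence with $\xi$ in row $m$ and zeros elsewhere. Given $v=(v_1,\dots,v_n)\in(\R^2)^n$, put
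\begin{equation}\label{chi}
Ev=(e_{m_j}v_j)_{j=1}^n,\qquad u=\cA_K^{-1}Ev,\qquad \chi^j=\sum_kG_{jk}(T)u_k\in\ell^2 .
\end{equation}
Then $P_{m_j}\chi^j=e_{m_j}v_j$. For $|w|<1$ we define the $2n\times2n$ matrix $M(w)$ by
\begin{equation}\label{M}
(M(w)v)_j=\sum_{m\ge m_j}w^{m-m_j}\chi^j_m .
\end{equation}
Notice that the sequences $\chi^j$ do not depend on $h$.

In the following proof we split off triangular factors from the finite sections. This is the technique by which Basor and Ehrhardt \cite{BE} derived exact identities for Toeplitz plus Hankel determinants; for Toeplitz determinants see \cite{BW}.

\begin{theorem}\label{t3.2}
Let $K,h>0$ be such that the number (\ref{w}) satisfies $|w|<1$. Then
\[
\cor{h}^2=\cor{K}^2\;|\det M(w)| .
\]
\end{theorem}
\begin{proof}
The operator $\Phi$ is block upper triangular and has a bounded inverse. Hence $G_{jk}(T_h)=\Phi^{-1}G_{jk}(T)\Phi$, since an intertwiner of bounded selfadjoint operators intertwines their bounded Borel functions. The matrix $\Phi_m=P_m\Phi P_m$ is invertible and $\Phi P_m=\Phi_m$. Moreover,
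\[
\Phi_mP_m\Phi^{-1}=P_m-P_m\Phi Q_m\Phi^{-1}=P_m+e_m\Lambda_m,\qquad \Lambda_m\psi=\sum_{l\ge1}w^l\psi_{m+l}.
\]
It follows that
\[
\Phi_{m_j}(\cA_h)_{jk}\Phi_{m_k}^{-1}=(P_{m_j}+e_{m_j}\Lambda_{m_j})G_{jk}(T)P_{m_k}.
\]
Thus $\cA_h$ is similar to $\cA_K+EF$, where $(Fu)_j=\Lambda_{m_j}\sum_kG_{jk}(T)u_k$. Therefore $\det\cA_h=\det\cA_K\cdot\det(I+F\cA_K^{-1}E)$, and the last matrix is $M(w)$.
\end{proof}

At and above the critical temperature the condition $|w|<1$ holds for all $0<h\le K$.

To study $M(w)$ we view the $\chi^j$ as columns of one function on the lattice. Put
\begin{equation}\label{psi}
\psi(x)=\sum_kT^{x-x_k}\big(g(T)+\sgn(x-x_k+\tfrac12)\big)u_k\in\ell^2 .
\end{equation}
Then $\psi(x)=T\psi(x-1)$ unless $x$ is one of the $x_j$. If the $j$th site is alone in its column, the two sequences $\psi(x_j)$ and $T\psi(x_j-1)$ are $\chi^j+u_j$ and $\chi^j-u_j$. With $S_m=I-2P_m$ we therefore have
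\begin{equation}\label{eq}
\begin{aligned}
\psi(x)&=T\psi(x-1)\qquad(x\ne x_1,\dots,x_n),\\
\psi(x_j)&=S_{m_j}T\psi(x_j-1)+2e_{m_j}v_j .
\end{aligned}
\end{equation}
If several sites share a column, the maps $\xi\mapsto S_{m_j}\xi+2e_{m_j}v_j$ are applied successively, in the order of the indices. In all cases $\chi^j$ is the mean of the values before and after the $j$th map.

\section{Singular solutions of the critical equation}\label{s4}

From now on $\sinh2K=1$, so that $K^*=K$. We put $r=\tanh^2K$. Multiplying out $A_KBA_K$ gives
\begin{equation}\label{T}
(T\psi)_m=2\psi_m-\frac{\psi_{m-1}+\psi_{m+1}}2+\frac1{1-r}
\begin{pmatrix}q_{m-1}-q_m+r(q_{m+1}-q_m)\\ p_{m+1}-p_m+r(p_{m-1}-p_m)\end{pmatrix},
\end{equation}
where for $m=1$ we set
\begin{equation}\label{bc}
p_0=p_1,\qquad q_0=rq_1 .
\end{equation}
The formula for $T^{-1}=JTJ$ has the opposite sign in the last term. Thus
\begin{equation}\label{lap}
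((T+T^{-1})\psi)_m=4\psi_m-\psi_{m-1}-\psi_{m+1}.
\end{equation}

The edges between $(x_j-1,m)$ and $(x_j,m)$ with $m\le m_j$ form the $j$th \emph{cut}. Its \emph{tip} is the point $(x_j-\frac12,m_j+\frac12)$. We assume that the tips are many lattice steps apart. A real function will be called \emph{harmonic} at a site if it equals the mean of its four neighboring values, where a neighbor is taken with a factor $-1$ for each cut in between. Its modulus is then subharmonic there in the usual sense. The solutions of (\ref{eq}) are a transfer matrix version of the discrete spinors of \cite{CHI1}, and they have the same local properties. To state these we use the two independent linear forms
\[
\omega_1(p,q)=p\cosh K-q\sinh K,\qquad \omega_2(p,q)=p\sinh K-q\cosh K .
\]

\begin{proposition}\label{p4.1}
If $\psi$ satisfies (\ref{eq}), then $p$ and $q$ are harmonic at all sites at distance at least $2$ from the tips. If $v_j=0$, then near the $j$th tip $\omega_1\psi$ is harmonic except possibly at $(x_j,m_j+1)$, and $\omega_2\psi$ is harmonic except possibly at $(x_j,m_j)$.
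\end{proposition}
\begin{proof}
The equation is local. Away from its tip a cut can be removed by changing the sign of $\psi$ on one side of it, and then (\ref{lap}) applies. So it suffices to consider a single cut. If $v_j=0$, then with $m=m_j$,
\begin{align*}
S_m\psi(x_j)+\psi(x_j-2)&=(T+T^{-1})\psi(x_j-1),\\
\psi(x_j+1)+S_m\psi(x_j-1)&=(T+T^{-1}-2P_mT^{-1}Q_m-2Q_mT^{-1}P_m)\psi(x_j).
\end{align*}
By (\ref{T}) the two extra operators have rank one, with ranges spanned by $e_m(\sinh K,\cosh K)$ and $e_{m+1}(\cosh K,\sinh K)$. These vectors are annihilated by $\omega_1$ and $\omega_2$, respectively. A nonzero $v_j$ changes the two equations only in the rows $m$ and $m\pm1$.
\end{proof}

Next we solve (\ref{eq}) on all of $\Z^2$, with the single site $(0,0)$ and with $T$ given by (\ref{T}) for all $m\in\Z$. On generating functions $\sum\psi_m\zeta^m$, $\zeta=e^{i\theta}$, the operator $T$ acts by the matrix
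\[
\begin{pmatrix}2-\cos\theta&\beta(\zeta)\\ \beta(1/\zeta)&2-\cos\theta\end{pmatrix},\qquad
\beta(\zeta)=-\frac{(1-\zeta)(1-r/\zeta)}{1-r}.
\]
Its eigenvalues are $e^{\pm\epsilon(\theta)}$, where $\sinh(\epsilon/2)=|\sin(\theta/2)|$. Put
\[
\eta(\zeta)=(1-\zeta)^{-1/2}(1-r\zeta)^{-1/2},\qquad\tilde\eta(\zeta)=\eta(1/\zeta).
\]
An eigenvector for $e^{-\epsilon}$ is characterized by $p/q=-\beta/|\beta|=(1-\zeta)(1-r/\zeta)\eta\tilde\eta$. This relation is satisfied by the three integrable functions
\[
\hat\varphi_0=(\zeta\eta,\,-\tilde\eta),\qquad
\hat\varphi_1=\big((1-r/\zeta)\tilde\eta,\,(1-r\zeta)\eta\big),\qquad
\hat\varphi_2=(\zeta^{-1}-1)\hat\varphi_0 .
\]
For $l=0,1,2$ define
\begin{equation}\label{phi}
\varphi_l(x)_m=\frac1{2\pi}\int_{-\pi}^\pi e^{-x\epsilon(\theta)-im\theta}\hat\varphi_l(e^{i\theta})\,d\theta\qquad(x\ge0),
\end{equation}
and $\varphi_l(x)=(-1)^lJ\varphi_l(-x)$ for $x<0$. These functions are real. We normalize them by
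\[
\xi_0=\sqrt{\frac{\pi(1-r)}{\delta}}\,\varphi_0,\qquad
\xi_1=-\sqrt{\frac{\pi}{(1-r)\delta}}\,\varphi_1,\qquad
\xi_2=-\frac2\delta\sqrt{\frac{\pi(1-r)}{\delta}}\,\varphi_2,
\]
and note that
\begin{equation}\label{diff}
\xi_2(x)_m=-2\delta^{-1}\big(\xi_0(x)_{m+1}-\xi_0(x)_m\big).
\end{equation}
In all limits we identify the vector $(p,q)$ with the complex number $p-iq$, and the site $(x,m)$ with $z=\delta(x+im)$.

\begin{proposition}\label{p4.2}
\begin{enumerate}
\item[(i)] The functions $\varphi_0,\varphi_1,\varphi_2$ satisfy (\ref{eq}) with $v=(0,0)$, $(0,1)$, $(1,0)$, respectively.
\item[(ii)] For $l=0,1$ we have $\varphi_l(x)_m=O\big((1+|x|+|m|)^{-1/2}\big)$.
\item[(iii)] Write $z=it$. As $\delta\to0$, the functions $\xi_0,\xi_1,\xi_2$ converge to the principal branches of $t^{-1/2}$, $it^{-1/2}$, $t^{-3/2}$. The convergence is locally uniform for $z\ne0$, up to either side of the cut.
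\end{enumerate}
\end{proposition}
\begin{proof}
(i): The equation for $x\ne0$ is clear, and $T\varphi_l(-1)=(-1)^lJ\varphi_l(0)$. Hence $\varphi_l(0)-T\varphi_l(-1)$ is supported in the rows $m\le0$. The means of $\varphi_l(0)$ and $T\varphi_l(-1)$ have the generating functions $(\zeta\eta,0)$, $(0,(1-r\zeta)\eta)$ and $((1-\zeta)\eta,0)$. These are power series with the stated vectors $v$ as constant terms.

(ii) and (iii): It is enough to take $x\ge0$, since $J$ corresponds to complex conjugation. Let $\alpha=1/2$ for $l=0,1$ and $\alpha=3/2$ for $l=2$. For $k\le2$ the $k$th derivative of $e^{-x\epsilon}\hat\varphi_l$ is $O(|\theta|^{\alpha-1-k}e^{-cx|\theta|})$ with some $c>0$. Split (\ref{phi}) by a smooth partition of unity on the circle into pieces on which $|\theta|$ is comparable to $\varrho\in\delta\,2^{\Z}$. After two integrations by parts each piece is
\[
O\big(\varrho^{\alpha}(1+\varrho x+\varrho|m|)^{-2}\big).
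\]
Summing over $\varrho$ gives (ii). The same bound allows us to put $\theta=\delta s$ and to pass to the limit piece by piece. For $\xi_0$ the limit of $p-iq$ is
\[
\frac1{2\sqrt\pi}\int_\R e^{-|s|\Re z-is\Im z}\big((-is)^{-1/2}+i(is)^{-1/2}\big)ds
=\frac{e^{i\pi/4}}{\sqrt\pi}\int_0^\infty\frac{e^{-sz}}{\sqrt s}\,ds=t^{-1/2}.
\]
The case $\Re z=0$ is included by continuity. For $\xi_1$ and $\xi_2$ the integrand is multiplied by $i$ and by $2is$, which gives $it^{-1/2}$ and $t^{-3/2}$.
\end{proof}

\section{Asymptotics of the determinants}\label{s5}

We first describe the functions which will appear as limits of $\psi$. Let $\cE$ be the real vector space of all $f=F/\sqrt W$ with the following properties. The function $F$ is rational, is real on $\R$, and has no finite singularities other than simple poles at the zeros of $W$. Furthermore $f(\infty)=0$, and
\begin{equation}\label{exp}
f(z_j+it)=a_jt^{-3/2}+(c_j+ib_j)t^{-1/2}+O(|t|^{1/2})
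\end{equation}
with real $a_j,b_j,c_j$. The functions (\ref{basis}) form a basis of $\cE$. Indeed, $a_j(f_{n+k})$ is $\pm1$ for $j=k$ and zero otherwise, and if all $a_j$ vanish, then $F$ is a real polynomial of degree less than $n$. The next proposition is the uniqueness argument of \cite{CHI1}.

\begin{proposition}\label{p5.1}
The map $f\mapsto(a_j,b_j)_{j=1}^n$ is a bijection from $\cE$ onto $\R^{2n}$.
\end{proposition}
\begin{proof}
If all $a_j$ and $b_j$ vanish, then $f^2$ is rational, is $O(z^{-2})$ at infinity, and has the residue $ic_j^2$ at $z_j$. Hence $\int_\R f^2dx=-2\pi\sum c_j^2$. Since $f$ is real on $\R$, it is zero.
\end{proof}

Now assume (\ref{sites}). Our final formulas do not depend on the numbering of the sites or on any choice of branches. We may therefore pass to subsequences of $\delta$ along which the order of the $x_j$ and all the signs below are constant.

Let $W_\delta$ be the polynomial $W$ formed with the rescaled tips. Take the branch of $\sqrt{W_\delta}$ that behaves like $z^n$ at infinity and changes sign across the cuts and their mirror images. We say that $\psi$ converges to $F/\sqrt W$ if $\psi\sqrt{W_\delta}\to F$ locally uniformly in the upper half-plane away from the $z_j$.

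Fix discs $D_j$ centered at $z_j$, with disjoint closures in the upper half-plane. We take them so small that $\overline{D_j}$ meets the vertical line through $z_k$ only if $\Re z_k=\Re z_j$. In this exceptional case the $k$th cut may run through $D_j$. When working in $D_j$ we remove it, by changing the signs of $\psi$ and $\sqrt{W_\delta}$ on the side which faces away from the $j$th cut. This selects the branch of $\sqrt W$ to be used in (\ref{Ij}) and (\ref{exp}). In $D_j$ the functions $\xi_l$ are understood to be translated by $(x_j,m_j)$.

\begin{proposition}\label{p5.2}
Fix real numbers $a_j,b_j$, and let $\psi$ be given by (\ref{chi}) and (\ref{psi}) with
\begin{equation}\label{v}
v_j=-\sqrt\pi\,\big(2(1-r)^{1/2}\delta^{-3/2}a_j,\ (1-r)^{-1/2}\delta^{-1/2}b_j\big).
\end{equation}
Then $\psi$ converges to the function $f\in\cE$ with the coefficients $a_j,b_j$. Uniformly in $\delta$, it is bounded outside the discs, and in $D_j$
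\begin{equation}\label{rem}
(\psi-a_j\xi_2)(x)_m=O\big(\delta^{-1/2}(1+|m-m_j|)^{-1/2}\big).
\end{equation}
\end{proposition}
\begin{proof}
We begin with two applications of the maximum principle. By (\ref{lap}), a solution of $T\psi=\psi$ is affine in $m$, so $1$ is not an eigenvalue of $T$. The spectral theorem and (\ref{psi}) then give $\|\psi(x)\|\to0$ as $|x|\to\infty$. Thus, for fixed $\delta$, the function $\psi$ tends to zero at infinity. Outside the discs $|p|$ and $|q|$ are subharmonic, and by (\ref{bc}) they are not larger in row $0$ than in row $1$. Their suprema over this region are therefore attained next to the circles $\partial D_j$.

Near $z_j$ the function $\psi-a_j\xi_2-b_j\xi_1$ satisfies (\ref{eq}) with $v_j=0$, and so does $\xi_0$. For $\nu=1,2$ the function $\omega_\nu\xi_0$ is not harmonic at the exceptional site of Proposition \ref{p4.1}. Otherwise it would vanish identically by Proposition \ref{p4.2}(ii), contrary to (iii). Hence there are real numbers $c_{j\nu}$, depending on $\delta$, such that
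\[
H_{j\nu}=\omega_\nu(\psi-a_j\xi_2-b_j\xi_1-c_{j\nu}\xi_0)
\]
is harmonic at all sites of $D_j$. Put
\[
\Gamma_\delta=1+\max_{j,\nu}|c_{j\nu}|+\sup_{\mathrm{outside}\ \bigcup D_j}|\psi| .
\]
The maximum principle gives $H_{j\nu}=O(\Gamma_\delta)$ in $D_j$. Since the $\omega_\nu$ are independent, $\psi/\Gamma_\delta$ is uniformly bounded away from the $z_j$.

Bounded discrete harmonic functions are precompact together with their difference quotients \cite{CFL}. Take any subsequence along which $\Gamma_\delta\to\Gamma\in[1,\infty]$, $c_{j\nu}/\Gamma_\delta\to c'_{j\nu}$, and $\psi/\Gamma_\delta$ converges to some $f=p-iq$. We claim that $f\in\cE$.

Equation (\ref{T}) becomes $\partial_xp=-\partial_yq$, $\partial_xq=\partial_yp$, so $f$ is holomorphic. By (\ref{bc}), the lattice function $p$ extends harmonically across the boundary by $p_{1-m}=p_m$. The function $q_m-rq_{m+1}$ vanishes for $m=0$ and extends harmonically by odd reflection. Consequently $f$ is real on $\R$ and extends by Schwarz reflection. The extension is single-valued and bounded near infinity, so $f(\infty)$ exists and is real. Suppose that $f(\infty)>0$. Then for small $\delta$ the reflected function $p$ is positive on a large lattice circle. Since it is bounded and the random walk on $\Z^2$ is recurrent, it is bounded below by a positive number outside that circle. This contradicts its decay. The case $f(\infty)<0$ is excluded in the same way.

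Near $z_j$ consider
\[
f^*(t)=f(z_j+it)-\Gamma^{-1}(a_jt^{-3/2}+ib_jt^{-1/2}).
\]
It is an odd holomorphic function of $t^{1/2}\ne0$, and $\omega_\nu(f^*-c'_{j\nu}t^{-1/2})$ is bounded for $\nu=1,2$. Hence $f^*=O(|t|^{-1/2})$, so that $f^*=c_jt^{-1/2}+O(|t|^{1/2})$ with some complex $c_j$. The boundedness of $\omega_\nu((c_j-c'_{j\nu})t^{-1/2})$ forces $c_j=c'_{j1}=c'_{j2}$. In particular $c_j$ is real. Thus $f\in\cE$, and its coefficients are $a_j/\Gamma$ and $b_j/\Gamma$.

If $\Gamma=\infty$, then $f=0$ by Proposition \ref{p5.1}. In that case all $c'_{j\nu}$ vanish, and $\psi/\Gamma_\delta\to0$ near the circles, hence uniformly outside the discs. This contradicts the definition of $\Gamma_\delta$. Therefore $\Gamma_\delta$ is bounded, and Proposition \ref{p5.1} identifies every limit point of $\psi$. The estimate (\ref{rem}) follows from the bound on $H_{j\nu}$ and Proposition \ref{p4.2}(ii).
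\end{proof}

We can now pass to the limit in the exact identity. Let $\cB=(b_j(f_k))_{j,k=1}^n$. In the basis (\ref{basis}) the map of Proposition \ref{p5.1} is block triangular and has determinant $\pm\det\cB$. In particular $\det\cB\ne0$.

\begin{theorem}\label{t5.3}
Let $\sinh2K=1$ and assume (\ref{sites}) and (\ref{field}). Then
\begin{equation}\label{ratio}
\lim_{\delta\to0}\frac{\cor{h}^2}{\cor{K}^2}=\frac{|\det\cL(\lambda)|}{(2\pi)^n|\det\cB|}.
\end{equation}
\end{theorem}
\begin{proof}
At the critical point $1-w=2(1+\sqrt2)\sinh^2h$, so $(1-w)/\delta\to\lambda$. Take $v$, $\psi$ and $f$ as in Proposition \ref{p5.2}. Since $\chi^j$ vanishes below row $m_j$,
\[
\delta(M(w)v)_j=\delta\sum_{m\ge1}w^{m-m_j}\chi^j_m .
\]
Split this sum by a smooth partition of unity in $y=\delta m$, with one piece inside each disc which the column meets at or above $z_j$, and one piece away from the centers. In the last piece $\chi^j$ agrees with $\psi(x_j)$ above row $m_j$, up to signs. It is bounded there and the weight decays exponentially, so the Riemann sums converge.

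In a disc $D_k$ with $k\ne j$, the sequence $\pm\chi^j$ is either a column of $\psi$ or $T\psi(x_k-1)$. In $D_j$ it is the mean of $\psi(x_j)$ and $T\psi(x_j-1)$. In each case we separate the term $a_k\xi_2$. The Riemann sums for the remainder converge, because the bound (\ref{rem}) is uniformly integrable. For $\xi_2$ we use (\ref{diff}) and sum by parts. Let $\vartheta(y)$ be the product of the cutoff and $e^{-\lambda(y-y_j)}$. By Proposition \ref{p4.2}(ii) and (iii) the limit is
\[
2a_k\int t^{-1/2}\vartheta'(y_k+t)\,dt=a_k\;\mathrm{f.p.}\int t^{-3/2}\vartheta(y_k+t)\,dt .
\]
For $t<0$ the powers stand for the boundary values on one side of the cut if $k\ne j$, and for zero if $k=j$.

Altogether we obtain the finite part integral of $e^{-\lambda t}f(z_j+it)$ over $t>0$, with some branch of $f$ on each interval between singularities. That is,
\[
\delta(M(w)v)_j\to I_j(f)+\sum_k\pm e^{-\lambda(y_k-y_j)}I_k(f),
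\]
where the sum runs over the points $z_k$ vertically above $z_j$, and the signs do not depend on $f$. This sum amounts to a triangular transformation with unit diagonal. Hence the determinant of the map $(a,b)\mapsto\delta M(w)v$ converges in modulus to $|\det\cL(\lambda)|/|\det\cB|$. On the other hand, by (\ref{v}) this determinant equals $(2\pi)^n\det M(w)$. Theorem \ref{t3.2} completes the proof.
\end{proof}

The denominator in (\ref{ratio}) contains the sum $\Sigma$ from (\ref{plus}). A related computation can be found in the appendix of \cite{CHI1}.

\begin{proposition}\label{p5.4}
We have
\[
|\det\cB|=2^{-n}\,\Sigma\,\prod_j(2y_j)^{-1/2}\prod_{j<k}|(z_j-z_k)(z_j-\bar z_k)|^{-1/2}.
\]
\end{proposition}
\begin{proof}
Up to the sign of each row, $b_j(f_k)=\Im(z_j^{k-1}/\rho_j)$, and
\[
\rho_j^2=-2y_j\prod_{k\ne j}(z_j-z_k)(z_j-\bar z_k).
\]
Write $z^{[1]}=z$ and $z^{[-1]}=\bar z$. Expanding the rows and using Vandermonde's formula gives
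\[
\det\cB=\pm(2i)^{-n}\sum_{\mu}\prod_j\frac{\mu_j}{\rho_j^{[\mu_j]}}\prod_{j<k}\big(z_k^{[\mu_k]}-z_j^{[\mu_j]}\big).
\]
Changing $\mu_j$ from $1$ to $-1$ multiplies a term by
\[
-\frac{\rho_j^2}{|\rho_j|^2}\prod_{k\ne j}\frac{\bar z_j-z_k^{[\mu_k]}}{z_j-z_k^{[\mu_k]}}
=\frac{2y_j}{|\rho_j|^2}\prod_{k\ne j}\big|\bar z_j-z_k^{[\mu_k]}\big|^2>0 .
\]
So all terms have the same argument. It remains to add their moduli, using
\[
\big|z_k^{[\mu_k]}-z_j^{[\mu_j]}\big|=|(z_j-z_k)(z_j-\bar z_k)|^{1/2}\Big|\frac{z_j-z_k}{z_j-\bar z_k}\Big|^{\mu_j\mu_k/2}.\qedhere
\]
\end{proof}

Thus $\Sigma$ cancels when (\ref{ratio}) is multiplied by (\ref{plus}), and we reach our main result.

\begin{theorem}\label{t5.5}
Let $\sinh2K=1$ and $n\ge1$, and assume (\ref{sites}) and (\ref{field}). Then the limit relation (\ref{main}) holds.
\end{theorem}
\begin{proof}
By Theorem \ref{t5.3} and Proposition \ref{p5.4} we only need (\ref{plus}). Theorem 1.2 of \cite{CHI1} is stated for a bounded simply connected domain $\Omega$ with plus boundary conditions. It says that the limit of $\delta^{-n/4}\cor{\Omega}^2$ is the right side of (\ref{plus}) at the points $\phi(z_j)$, multiplied by $\prod|\phi'(z_j)|^{1/4}$, where $\phi$ maps $\Omega$ conformally onto the half-plane. It is remarked there that boundedness is inessential. We include the usual argument.

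Take $\Omega=(-d,d)\times(0,d)$. Then $\cor{K}\le\cor{\Omega}$ by the Griffiths inequality. In the critical random cluster representation, a rectangle of fixed shape is crossed with probability bounded below, uniformly in its size and in the boundary conditions \cite{DHN}. Apply this in dyadic half-annuli. With probability at least $1-\varepsilon_d$ there is an open path in $\Omega$ which starts and ends on the real axis and encloses the sites, where $\varepsilon_d\to0$ as $d\to\infty$, uniformly for small $\delta$. Conditioning on the outermost such path gives $\cor{K}\ge(1-\varepsilon_d)\cor{\Omega}$. Now let $\delta\to0$ and then $d\to\infty$, with $\phi$ tending to the identity.
\end{proof}

Let us look at some special cases. For $n=1$ and $z_1=iy$ we have $f_2=\pm2\sqrt{2y}\,f_1'$, and
\[
|I_1(f_1)|=\int_0^\infty\frac{e^{-\lambda t}\,dt}{\sqrt{t(t+2y)}}=e^{\lambda y}K_0(\lambda y),\qquad
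|\det\cL(\lambda)|=2\lambda\sqrt{2y}\,|I_1(f_1)|^2 .
\]
Hence $\delta^{-1/8}\langle\sigma_{x,m}\rangle_h$ converges to $C$ times (\ref{CZ}).

For general $n$ and $\lambda\to\infty$, Watson's lemma gives
\[
I_j(f)=-2\sqrt{\pi\lambda}\,a_j+\sqrt{\pi/\lambda}\,(c_j+ib_j)+O(\lambda^{-3/2}).
\]
So the right side of (\ref{ratio}) tends to one. By monotonicity in $h$, the limit (\ref{plus}) therefore persists whenever $h\le K$ and $h^2/\delta\to\infty$.

As a check at the other end, take $z_1=iy_1$ and $z_2=iy_2$ with $y_1<y_2$. Then $\cL(\lambda)$ splits into two $2\times2$ blocks. As $\lambda\to0$ one determinant becomes elementary and the other is given by Legendre's relation, and $|\det\cL(\lambda)|\to2\pi^2\sqrt{y_1/y_2}/(y_2^2-y_1^2)$. With this value (\ref{main}) is the square of the two-point function for free boundary conditions in \cite[Theorem 1.1]{CHI1}.

\section{The half-cylinder}

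In this section we make the lattice periodic in $x$ with period $N$, and $\langle\cdot\rangle_h$ denotes the unique Gibbs state of the half-cylinder. We put $\delta=\pi/N$. After a translation we may assume that $0\le x_j<N$ and $0<\Re z_j<\pi$. Now let
\[
W(z)=\prod_j\sin(z-z_j)\sin(z-\bar z_j),\qquad \rho_k^2=iW'(z_k),
\]
and replace (\ref{basis}) by
\begin{equation}\label{basis2}
\begin{aligned}
f_k&=\frac{\sin^{k-1}z\,\cos^{n-k}z}{\sqrt W},\\
f_{n+k}&=\frac1{\sqrt W}\Big(\frac{i\rho_k\cos^n(z-z_k)}{\sin(z-z_k)}-\frac{i\bar\rho_k\cos^n(z-\bar z_k)}{\sin(z-\bar z_k)}\Big).
\end{aligned}
\end{equation}

\begin{theorem}
On the half-cylinder, Theorem \ref{t3.2} holds with $g$ replaced by the function $g_N$ of (\ref{gN}). Theorem \ref{t5.3} holds with $\cL(\lambda)$ and $\cB$ formed from the functions (\ref{basis2}).
\end{theorem}
\begin{proof}
In the proof of Proposition \ref{p2.2} keep $N$ fixed and let $L\to\infty$. Since $g_N$ is continuous, this gives the determinant formula with $g_N$. The proof of Theorem \ref{t3.2} does not use the form of $g$, so the first assertion follows.

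Define $\psi(x)$ by (\ref{psi}), with $g_N$, for $-1\le x\le N-1$. The identity $\tau^N(1+g_N)=1-g_N$ gives $\psi(N-1)=-\psi(-1)$. Thus $\psi$ extends to an antiperiodic solution of (\ref{eq}).

Let $\cE$ now consist of the functions $f=F/\sqrt W$ which satisfy (\ref{exp}) and are bounded as $|\Im z|\to\infty$. Here $F$ is meromorphic, is real on $\R$, has no singularities other than simple poles at the zeros of $W$, and satisfies $F(z+\pi)=(-1)^{n-1}F(z)$. The last condition means that $f$ is antiperiodic for large $\Im z$. If all $a_j$ vanish, then $F$ is a real trigonometric polynomial with frequencies among $n-1,n-3,\dots,1-n$. Hence (\ref{basis2}) is a basis of $\cE$, and all its elements decay exponentially in $|\Im z|$. Proposition \ref{p5.1} follows by integrating $f^2$ over the boundary of a period half-strip.

In the proof of Proposition \ref{p5.2}, the decay of $\psi$ is now immediate, because there are only finitely many columns and each lies in $\ell^2$. The step concerning $f(\infty)$ is not needed, since $\cE$ only requires boundedness. The other steps of that proof, and the proof of Theorem \ref{t5.3}, apply without change.
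\end{proof}

For $n=1$, with $\alpha=\lambda/2$ and $X=e^{-4y}$, the limit of $\langle\sigma_{x,m}\rangle_h/\langle\sigma_{x,m}\rangle_K$ is
\begin{multline*}
\sqrt{\frac{\lambda\sinh2y}{\pi}}\int_0^\infty\frac{e^{-\lambda t}\,dt}{\sqrt{\sinh t\,\sinh(t+2y)}}\\
=\sqrt{\alpha(1-X)}\;\frac{\Gamma(\alpha+\frac12)}{\Gamma(\alpha+1)}\;{}_2F_1\big(\tfrac12,\alpha+\tfrac12;\alpha+1;X\big).
\end{multline*}
Under the map $z\mapsto e^{2iz}$ this is the ratio predicted for the disc in \cite[Eq.~(41)]{CZ}. For its interpretation in the quantum Ising chain at positive temperature we refer to \cite{LLS,SM}.

\begin{thebibliography}{99}

\bibitem{Ab} D. B. Abraham, Solvable model with a roughening transition for a planar Ising ferromagnet, Phys. Rev. Lett. 44 (1980), 1165--1168.

\bibitem{AL} I. Affleck and A. W. W. Ludwig, Universal noninteger ``ground-state degeneracy'' in critical quantum systems, Phys. Rev. Lett. 67 (1991), 161--164.

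\bibitem{AM} M. Assis and B. M. McCoy, The energy density of an Ising half plane lattice, arXiv:1011.5463.

\bibitem{Ba} R. Z. Bariev, Correlation functions of semi-infinite two-dimensional Ising model. III. Influence of a ``fixed'' boundary, Theoret. and Math. Phys. 77 (1988), 1090--1095.

\bibitem{BE} E. L. Basor and T. Ehrhardt, Determinant computations for some classes of Toeplitz-Hankel matrices, Oper. Matrices 3 (2009), 167--186.

\bibitem{BW} E. L. Basor and H. Widom, On a Toeplitz determinant identity of Borodin and Okounkov, Integral Equations Operator Theory 37 (2000), 397--401.

\bibitem{CZ} R. Chatterjee and A. Zamolodchikov, Local magnetization in critical Ising model with boundary magnetic field, Mod. Phys. Lett. A 9 (1994), 2227--2234; arXiv:hep-th/9311165.

\bibitem{CHI1} D. Chelkak, C. Hongler and K. Izyurov, Conformal invariance of spin correlations in the planar Ising model, Ann. of Math. 181 (2015), 1087--1138.

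\bibitem{CHI2} D. Chelkak, C. Hongler and K. Izyurov, Correlations of primary fields in the critical Ising model, arXiv:2103.10263.

\bibitem{CHM} D. Chelkak, C. Hongler and R. Mahfouf, Magnetization in the zig-zag layered Ising model and orthogonal polynomials, arXiv:1904.09168.

\bibitem{CFL} R. Courant, K. Friedrichs and H. Lewy, \"Uber die partiellen Differenzengleichungen der mathematischen Physik, Math. Ann. 100 (1928), 32--74.

\bibitem{DHN} H. Duminil-Copin, C. Hongler and P. Nolin, Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model, Comm. Pure Appl. Math. 64 (2011), 1165--1198.

\bibitem{Ga} M. Gaudin, Une d\'emonstration simplifi\'ee du th\'eor\`eme de Wick en m\'ecanique statistique, Nuclear Phys. 15 (1960), 89--91.

\bibitem{GZ} S. Ghoshal and A. Zamolodchikov, Boundary S matrix and boundary state in two-dimensional integrable quantum field theory, Internat. J. Modern Phys. A 9 (1994), 3841--3885.

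\bibitem{KLM} R. Konik, A. LeClair and G. Mussardo, On Ising correlation functions with boundary magnetic field, arXiv:hep-th/9508099.

\bibitem{LLS} A. LeClair, F. Lesage and H. Saleur, Exact Friedel oscillations in the $g=1/2$ Luttinger liquid, arXiv:cond-mat/9606124.

\bibitem{MW} B. M. McCoy and T. T. Wu, The Two-Dimensional Ising Model, Harvard University Press, 1973.

\bibitem{Mi} O. Miroshnichenko, Differential equation for local magnetization in the boundary Ising model, arXiv:0808.3808.

\bibitem{SML} T. D. Schultz, D. C. Mattis and E. H. Lieb, Two-dimensional Ising model as a soluble problem of many fermions, Rev. Modern Phys. 36 (1964), 856--871.

\bibitem{SE} D. Schuricht and F. H. L. Essler, Dynamical response functions in the quantum Ising chain with a boundary, arXiv:0709.1809.

\bibitem{SM} E. Sela and A. K. Mitchell, Local magnetization in the boundary Ising chain at finite temperature, arXiv:1202.3458.

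\end{thebibliography}

\end{document}
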